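\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sv}{\mathcal{S}}
\newcommand{\Bf}{B_{\mathrm{fin}}}
\newcommand{\Rf}{R_{\mathrm{fin}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Competing first passage percolation with general passage times\\ on random graphs with given degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two colors compete for the vertices of a supercritical random graph with prescribed degrees of finite variance. Each color has its own passage time law, which is arbitrary apart from having no atoms, and each starts from a set of sublinear size. We determine the final number of vertices of both colors up to a factor $1+o(1)$, including the color that loses. Such asymptotics were known for regular graphs with exponential passage times.

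From bounded initial sets the slower color obtains $N^{\gamma+o(1)}$ of the $N$ vertices, where $\gamma$ is the ratio of the Malthusian parameters, and its size has a limit law under an explicit norming. Under an $x\log x$ condition the norming is a pure power, and we give an exact criterion for coexistence. Without this condition the pure power fails, even for exponential passage times. The results prove a conjecture of Baroni, van der Hofstad and Komj\'athy.
\end{abstract}

\section{Introduction}

In first passage percolation the edges of a graph carry independent random passage times, and one follows the set of vertices reached from a source by a given time. On sparse random graphs with degrees of finite variance, the large scale behavior of this set depends rather little on the passage time law \cite{BHH}. H\"aggstr\"om and Pemantle \cite{HP} let two such processes, blue and red, compete: a vertex keeps the color that reaches it first and transmits only that color.

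Antunovi\'c, Dekel, Mossel and Peres \cite{ADMP} analyzed this competition on a random $d$-regular graph with $N$ vertices, for exponential passage times. If blue and red have rates $\beta$ and $\rho$ and start from $B_0$ and $R_0$ vertices, then the final number of red vertices has order $\min\{N,R_0(N/B_0)^{\rho/\beta}\}$. They also found the constant, or the limit law, for the losing color. Ahlberg, Deijfen and Janson \cite{ADJ} treated degrees of finite variance, with exponential passage times and bounded initial sets. They proved that equal rates lead to coexistence and that otherwise the slower color gets $o(N)$ vertices. Both papers rely on the lack of memory of the exponential law. For other laws the outcome was conjectured in \cite{BHK}, and the problem was raised again in \cite{vdH}.

If the colors are two products or two infections, there is no reason to expect equal numbers of contacts or memoryless delays. One would like to know which feature of the delay law decides the competition, how much is left to the loser, and what difference the vertices of high degree make. This paper answers these questions, with the precision of \cite{ADMP}, for degrees of finite variance and all continuous passage time laws.

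\subsection{Description of the process and the results}

Let $d_1,\dots,d_N$ be positive integers, depending on $N$, with even sum $M$. The \emph{configuration model} gives $d_v$ half-edges to vertex $v$ and matches all half-edges uniformly at random. Conditioned on being simple, it is a uniform simple graph with these degrees. Our results hold for both models. Let $D_N$ be the degree of a uniform vertex. We always assume that
\begin{equation}\label{eq:A}
D_N\to D\text{ in distribution},\qquad \E D_N^2\to\E D^2<\infty,\qquad \nu:=\frac{\E D(D-1)}{\E D}>1 .
\end{equation}
Some statements use the additional condition
\begin{equation}\label{eq:L}
(D_N^2\log D_N)_N\ \text{ is uniformly integrable.}
\end{equation}

We index the colors by $i\in\{b,r\}$. Fix probability laws $F_b,F_r$ on $(0,\infty)$ without atoms, and write $F_i(t)=F_i((0,t])$. The edges carry i.i.d.\ pairs $(\xi_b(e),\xi_r(e))$ with these marginals. At time $0$ two disjoint sets $\mathcal B_0$ and $\mathcal R_0$ are colored blue and red. A vertex that gets color $i$ at time $t$ passes it along each incident edge $e$ at time $t+\xi_i(e)$, provided the other endpoint is still uncolored. Let $\Bf$ and $\Rf$ be the final numbers of blue and red vertices.

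For $s>1$ define $\alpha_i(s)>0$ by $s\int e^{-\alpha_i(s)\xi}F_i(d\xi)=1$. This is a smooth increasing function of $s$. With $\nu_N=\E D_N(D_N-1)/\E D_N$, the \emph{Malthusian parameters} and their ratios are
\[
\alpha_i=\alpha_i(\nu),\qquad \alpha_{i,N}=\alpha_i(\nu_N),\qquad \gamma=\alpha_r/\alpha_b,\qquad \gamma_N=\alpha_{r,N}/\alpha_{b,N}.
\]
For exponential laws with rates $\beta$ and $\rho$ we have $\gamma=\gamma_N=\rho/\beta$. The following is a special case of the results of Section \ref{sec:statements}.

\begin{theorem}\label{thm:intro}
Assume \eqref{eq:A}, that all degrees are at least $2$, and that $\mathcal B_0$ and $\mathcal R_0$ are nonempty sets whose total degrees do not depend on $N$.
\begin{itemize}
\item[i)] If $\gamma<1$, there is a deterministic sequence $a_N=N^{\gamma+o(1)}$ such that $\Rf/a_N$ converges in distribution to a random variable with values in $(0,\infty)$. Under \eqref{eq:L} one can take $a_N=N^{\gamma_N}$.
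\item[ii)] Under \eqref{eq:L}, the fractions $\Bf/N$ and $\Rf/N$ are both bounded away from zero in probability if and only if $(\alpha_{b,N}-\alpha_{r,N})\log N$ is bounded.
\item[iii)] For exponential laws with rates $\beta>\rho$, if $\E D^2\log D=\infty$ then $\Rf/N^{\rho/\beta}\to0$ in probability.
\end{itemize}
\end{theorem}

So the Malthusian parameters take over the role of the rates. The scaling $N^{\rho/\beta}$ found on regular graphs extends to degrees with a logarithmic moment beyond the variance, and it fails when that moment is infinite.

\section{Statements of results}\label{sec:statements}

\begin{definition}
Let $x_b,x_r\ge1$ be the total degrees of the deterministic sets $\mathcal B_0,\mathcal R_0$. The initial sets are \emph{admissible} if $x_b+x_r=o(N)$ and each $x_i$ is either constant, in which case color $i$ is called \emph{small}, or tends to infinity, in which case it is called \emph{large}.
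\end{definition}

From now on the initial sets are admissible. Random sets chosen independently of the matching and of the passage times are handled by conditioning on them. To state the main theorem we need a norming, two random variables that record the early growth, and a deterministic system that describes the end of the competition.

\emph{The norming.} Let $\pr(\eta_N=j)=(j+1)\pr(D_N=j+1)/\E D_N$, and define $\eta$ from $D$ in the same way. The means of $\eta_N$ and $\eta$ are $\nu_N$ and $\nu$. Let $g(s)=\E s^\eta$, and let $q$ be the unique fixed point of $g$ in $[0,1)$. Define the truncated means
\[
m_N(s)=\max\Big\{\frac{1+\nu}2,\ \E[\eta_N\wedge e^s]\Big\},\qquad m(s)=\max\Big\{\frac{1+\nu}2,\ \E[\eta\wedge e^s]\Big\}.
\]
These functions are Lipschitz. The first term only serves to keep them above $1$. Let $y_b,y_r$ solve
\begin{equation}\label{eq:y}
y_i'=\alpha_i(\mu_i),\qquad \mu_i=m_N\big(y_i\wedge(\log M-y)\big),\qquad y=y_b\vee y_r,\qquad y_i(0)=\log x_i .
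\end{equation}
Define $T$ by $y(T)=\log M$ and put $a_i=e^{y_i(T)}$, so that $a_b\vee a_r=M$. One should think of $e^{y_i(t)}$ as the size of color $i$ at time $t$. This color has not yet found vertices of degree much above $e^{y_i}$, and the vertices of degree much above $Me^{-y}$ have already been taken. These are the two truncations in \eqref{eq:y}.

\emph{The early growth.} To each small color $i$ attach an independent branching process with $x_i$ ancestors born at time $0$. Every individual $h$ lives for an $F_i$-distributed time, and at its death time $\tau_h$ it is replaced by an $\eta$-distributed number of children. Let $\bar y_i'=\alpha_i(m(\bar y_i))$ and $\bar y_i(0)=\log x_i$, and put
\[
W_i=\nu\lim_{t\to\infty}\sum_{h\text{ alive at }t}e^{-\bar y_i(\tau_h)} .
\]
By Lemma \ref{lem:W}, almost surely this limit exists, is finite, and is positive exactly when the process survives. For a large color put $W_i=1$. Let $W=(W_b,W_r)$ and $\Sv=\{W_bW_r>0\}$. Then $\pr(\Sv)>0$, and $\pr(\Sv)=1$ if $\pr(D=1)=0$ or if both colors are large.

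\emph{The deterministic system.} Suppose that $a_i/M\to c_i$ for both colors, which always holds along a subsequence. Let $z_b,z_r\colon\mathbb R\to\mathbb R$ solve
\[
z_i'=\alpha_i(m(-z)),\qquad z=\max_{j:\,c_j>0}(z_j+\log c_j),\qquad z_i(0)=0,
\]
and put $\kappa_i=\big(\nu^2\alpha_i\int\xi e^{-\alpha_i\xi}F_i(d\xi)\big)^{-1}$.

\begin{definition}
Let $w\in(0,\infty)^2$ and $\zeta\le\infty$. A \emph{profile with data $w$} on $(-\infty,\zeta)$ is a pair of positive, continuous, nondecreasing functions $u_b,u_r$ such that $\theta:=1-c_bu_b-c_ru_r>0$ and, for both colors,
\begin{gather}
u_i(t)=\int_{-\infty}^tF_i(t-s)\,g'(\theta(s))\,du_i(s)\qquad(t<\zeta),\label{eq:sys}\\
\lim_{t\to-\infty}u_i(t)e^{-z_i(t)}=\kappa_iw_i.\label{eq:entr}
\end{gather}
For a profile on $\mathbb R$ we put $\Phi_i(w)=\int_{\mathbb R}g(\theta)\,du_i$.
\end{definition}

By Lemma \ref{lem:profile} there is at most one profile with given data, and $0<\Phi_i(w)<\infty$. For each $N$ the competition will be coupled with the branching processes. We write ``$X_N\to X$ on $\Sv$'' if $\pr(\{|X_N-X|>\eps\}\cap\Sv)\to0$ for all $\eps>0$. This implies convergence in distribution conditionally on $\Sv$.

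\begin{theorem}\label{thm:main}
Assume \eqref{eq:A} and $a_i/M\to c_i$ for both colors. Almost surely on $\Sv$ there is a profile on $\mathbb R$ with data $W$, and
\[
\frac{\Bf}{a_b}\to\Phi_b(W),\qquad \frac{\Rf}{a_r}\to\Phi_r(W)\qquad\text{on }\Sv .
\]
On $\{W_i=0\}$ the final size of color $i$ is bounded in probability. These statements remain true conditionally on the graph being simple, and this conditioning does not change the law of $W$ in the limit.
\end{theorem}

The limit is simpler when one color loses, and when the two laws agree.

\begin{theorem}\label{thm:loser}
Assume \eqref{eq:A}. Then $a_r=N^{o(1)}\min\{N,x_r(N/x_b)^\gamma\}$. Moreover:
\begin{itemize}
\item[i)] There is a constant $\sigma\in(0,\infty)$, depending only on $F_b$, $F_r$ and the law of $D$, such that if $a_r=o(N)$ then
\[
\Bf/N\to1-\E q^D,\qquad \Rf/a_r\to\sigma\,W_rW_b^{-\gamma}\qquad\text{on }\Sv.
\]
\item[ii)] If $F_b=F_r$ and both colors are small, then $c_b$ and $c_r$ exist and are positive, and $\Bf/\Rf\to c_bW_b/(c_rW_r)$ on $\Sv$.
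\end{itemize}
\end{theorem}

Under \eqref{eq:L} the differential equation can be dispensed with. For a small color let $\widetilde W_i=(\nu/x_i)\lim_t\sum_{h\text{ alive at }t}e^{-\alpha_i\tau_h}$, and for a large color let $\widetilde W_i=1$.

\begin{theorem}\label{thm:log}
Assume \eqref{eq:A} and \eqref{eq:L}, and put $Q_N=x_r(M/x_b)^{\gamma_N}$. Then $\widetilde W_i$ exists and is a positive constant multiple of $W_i$.
\begin{itemize}
\item[i)] If $Q_N/M\to0$, then $\Rf/Q_N\to\tilde\sigma\,\widetilde W_r\widetilde W_b^{-\gamma}$ on $\Sv$. Here $\tilde\sigma\in(0,\infty)$ depends only on $F_b$, $F_r$ and the law of $D$. For exponential passage times
\begin{equation}\label{eq:sigma}
\tilde\sigma=\gamma\int_q^1\big(s-g(s)\big)^{\gamma-1}g(s)\,ds .
\end{equation}
If $Q_N/M\to\infty$, the same holds with the colors interchanged.
\item[ii)] If $Q_N/M\to p\in(0,\infty)$, then $\Bf/N$ and $\Rf/N$ converge on $\Sv$ to strictly positive limits.
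\end{itemize}
\end{theorem}

The logarithmic moment cannot be removed from this statement.

\begin{theorem}\label{thm:sharp}
Assume \eqref{eq:A} and $\E D^2\log D=\infty$. Let both colors be small, with exponential passage times of rates $\beta>\rho$. Then $\Rf/N^{\rho/\beta}\to0$ on $\Sv$.
\end{theorem}

Theorem \ref{thm:intro} follows from these theorems, since in its setting $\pr(\Sv)=1$ and $Q_N/M$ has order $N^{\gamma_N-1}$. For part ii) one passes to subsequences along which $Q_N/M$ converges in $[0,\infty]$.

\subsection{Remarks and follow up work}

For $d$-regular graphs and exponential times we have $g(s)=s^{d-1}$, $q=0$ and $Q_N=dR_0(N/B_0)^{\rho/\beta}$. The substitution $t=s^d$ turns $d\tilde\sigma$ into the constant $\sigma_R$ of \cite{ADMP}. Thus Theorem \ref{thm:log} covers the large, fixed and mixed initial sizes of that paper in one statement. The head starts allowed there reduce, by lack of memory, to a simultaneous start on the half-edges that are still unmatched.

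Conjecture D of \cite{BHK} concerns i.i.d.\ power law degrees with exponent $\tau>3$, continuous passage times, and one uniform source of each color. It predicts a polynomial size for the slower color if $\alpha_b\ne\alpha_r$, and coexistence if $\alpha_b=\alpha_r$. For such degrees \eqref{eq:A} and \eqref{eq:L} hold almost surely, and the Marcinkiewicz--Zygmund law gives $\nu_N-\nu=O(N^{-c})$ for some $c>0$. Hence $N^{\gamma_N}\sim N^\gamma$. After conditioning on the degrees and the sources, both predictions follow from Theorem \ref{thm:log}, and the exponent is $\gamma$ when red is slower. It was suggested in \cite{vdH} that corrections to the $N$-dependent Malthusian parameters might affect coexistence. Theorem \ref{thm:intro} ii) shows that they do, on the scale $1/\log N$.

We do not treat head starts for non-exponential laws, laws with atoms, or the number of edges joining the two colors. It would also be interesting to find the fluctuations in Theorem \ref{thm:main} when both colors are large.

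\subsection{Related work}

The closest earlier results are those of \cite{ADMP,ADJ} described above. Theorem \ref{thm:loser} extends the dichotomy of \cite{ADJ} to general laws and to graphs with vertices of degree one, and it replaces the bound $o(N)$ by a limit theorem. Degrees of infinite variance behave very differently. For explosive passage times the loser keeps a bounded number of vertices \cite{DH,vdH}; see also \cite{DHS} for infinite mean and \cite{BHK} for deterministic speeds.

Several of our tools come from the theory of a single spreading process. Its curve, a deterministic function with a random time shift, was obtained in \cite{BR,BhHK}. The variable $\theta$ is standard for epidemics on the configuration model, see \cite{JLW}. Our main observable is a version of Nerman's martingale \cite{Ner}, and we truncate offspring at the current population size, as is usual for branching processes \cite{AH}. The existence of Seneta--Heyde normings for age-dependent branching processes is known \cite{Sch,Cohn}. We prove Lemma \ref{lem:W} only because we need the particular norming $e^{\bar y_i}$. The path counting in Lemma \ref{lem:tail} is as in \cite{J10}. The main work here is to follow both colors with vanishing \emph{relative} error until the graph is exhausted, while the loser is of smaller order and the winner removes the vertices of high degree.

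\section{Coupling with the configuration model}

We generate the graph together with the coloring, as in \cite{ADMP,BHH}. On a given graph, the only passage time of an edge that can matter is the one for the color of the endpoint colored first, and it need not be examined before that moment. So the law of the coloring is unchanged if each half-edge draws a fresh passage time when its vertex is colored. This leads to the following exploration.

\begin{itemize}
\item[i)] A half-edge $h$ that is \emph{activated} with color $i$ at time $t$ gets the \emph{ring time} $\tau_h=t+\xi_h$, where $\xi_h\sim F_i$ is independent of the past. It is \emph{active} until it is matched. At time $0$ all half-edges of $\mathcal B_0$ and $\mathcal R_0$ are activated.
\item[ii)] Step $k=0,1,\dots$ is \emph{initiated} by the active half-edge with the smallest ring time $t_k$, and has its color. This half-edge is matched to a uniform choice among the $H_k=M-2k-1$ other unmatched half-edges. If the partner is active, we say that the partner is \emph{killed}. Otherwise the partner's vertex gets the color of the step, and its other half-edges are activated.
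\item[iii)] The exploration ends when no half-edge is active.
\end{itemize}

Sums over steps include only steps that take place. Let $\F_k$ be the history before step $k$, including all ring times drawn so far. It determines $t_k$ and the color of step $k$. Let $A_i(t)$ count the steps of color $i$ up to time $t$, and let $A=A_b+A_r$. If $X_k$ is the number of half-edges activated in step $k$, then
\begin{equation}\label{eq:dom}
\pr(X_k=j\mid\F_k)\le (M/H_k)\,\pr(\eta_N=j)\qquad(j\ge1).
\end{equation}
For $0<\delta<1$ put $k_\delta=\lfloor(1-\delta^2)M/2\rfloor$, so that $H_k\ge\delta^2M$ for $k<k_\delta$.

We collect some deterministic facts. Throughout, $N$ is large, and $c,C$ are positive constants that do not depend on $N$. There are constants $0<\lambda<\Lambda$ such that the slopes of $y_i$, $y$, $\bar y_i$, $z_i$ and $z$ all lie in $[\lambda,\Lambda]$. Hence $T\to\infty$, $T=O(\log N)$ and $x_i=o(a_i)$. By \eqref{eq:A} the variables $D_N^2$ and $\eta_N$ are uniformly integrable. So $m_N\to m$ uniformly, and
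\begin{equation}\label{eq:omega}
\omega(s):=\sup_N\frac1M\sum_vd_v^2\min(1,sd_v)\to0\quad(s\downarrow0),\qquad 0\le\nu_N-m_N(s)\le\omega(e^{-s}).
\end{equation}
By Gronwall's inequality, $y_i\to\bar y_i$ for a small color, $y_i(t)-y_i(0)\to\alpha_it$ for a large color, and $y_i(T+t)-y_i(T)\to z_i(t)$ whenever $c_b,c_r$ exist. These limits are locally uniform, and the derivatives converge too. Also $z_i'(t)\to\alpha_i$ as $t\to-\infty$. Finally let $\chi(s)=\min(s,1/s)$, with $\chi(0)=0$. If a positive sequence $(s_n)$ increases by at least a fixed factor greater than $1$ at each step, or decreases in that way, then summing two geometric series gives
\begin{equation}\label{eq:geo}
\sum_n\chi(s_n)\le C\min\big(1,\sup_ns_n\big).
\end{equation}

\begin{lemma}\label{lem:crude}
Fix $\delta$ and $\ell$. Given the history up to a time $s$, the expected number of steps $k<k_\delta$ of color $i$ with $t_k\in(s,s+\ell]$ is at most $C(\delta,\ell)$ times the number of half-edges of color $i$ active at time $s$.
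\end{lemma}

\begin{proof}
Choose $p$ with $(\nu+1)\delta^{-2}\int e^{-p\xi}F_i(d\xi)\le1/2$. Take the sum of $e^{-p(\tau_h-s)}$ over the active half-edges of color $i$, and add half the sum of $e^{-p(t_k-s)}$ over the steps of color $i$ made after time $s$. By \eqref{eq:dom} this is a nonnegative supermartingale until step $k_\delta$. The claim follows with $C=2e^{p\ell}$.
\end{proof}

\begin{lemma}\label{lem:couple}
There is a coupling with the following properties.
\begin{itemize}
\item[i)] For each fixed $\ell$, with probability tending to $1$, no half-edge of a small color is killed by time $\ell$, and the activation and ring times of its half-edges activated by then are the birth and death times of the individuals born by then in its branching process.
\item[ii)] The probability that the graph is simple has a positive limit, and $\pr(E\mid\text{simple})\to\pr(E)$ for every event $E$ of the branching processes.
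\end{itemize}
\end{lemma}

\begin{proof}
i) By Lemma \ref{lem:crude}, $A(\ell)=O_p(x_b+x_r)=o_p(N)$. By uniform integrability the vertices colored by time $\ell$ have total degree $o_p(M)$. So, uniformly over the steps up to time $\ell$, the partner is active with conditional probability $o_p(1)$, and the conditional law of $X_k$ is within $o_p(1)$ of that of $\eta$ in total variation. At each step of a small color, couple $X_k$ optimally with the number of children of the corresponding individual, and use the same lifetimes. Only finitely many individuals are born by time $\ell$. Each corresponding half-edge is killed with probability $O(1/M)$ in each of $o_p(M)$ steps. This proves i).

ii) Janson \cite{J09} proved that if $M\to\infty$, $\sum d_v^2=O(M)$ and $\max d_v=o(\sqrt M)$, then the configuration model is simple with probability $\exp(-\nu_N/2-\nu_N^2/4)+o(1)$. This applies under \eqref{eq:A}. It also applies, given the history up to time $\ell$, to the uniform matching of the remaining half-edges. That matching is therefore simple with conditional probability $\exp(-\nu/2-\nu^2/4)+o_p(1)$.

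We claim that, with probability tending to $1$, no edge formed by time $\ell$ is a loop or is parallel to another edge of the final graph. The expected number of loops and parallel pairs at vertices of degree above $d_0$ is at most $C\omega(1/d_0)$. Each of the first $\eps M$ steps has probability at most $Cd_0^2/M$ of forming an edge that has both degrees at most $d_0$ and is a loop or is duplicated later. Let $N\to\infty$, then $\eps\to0$, then $d_0\to\infty$ to get the claim.

So simplicity is asymptotically independent of the history up to time $\ell$. By i), this proves ii) for events determined by the branching processes up to a fixed time. These events approximate all others.
\end{proof}

We now state the two main estimates. The first covers the long period in which a negligible part of the graph is colored. Define
\[
V_i(t)=\sum e^{-y_i(\tau_h)},
\]
where the sum is over the half-edges of color $i$, killed or not, that were activated by time $t$ and have $\tau_h>t$.

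\begin{theorem}\label{thm:growth}
For every $\eps>0$ there are $K$ and $\ell$ such that for all large $N$, on $\Sv$ and outside an event of probability $\eps$,
\[
A_i(t)\le Ke^{y_i(t)}\quad\text{and}\quad|\nu V_i(t)-W_i|\le\eps\qquad\text{for both colors and all }t\in[\ell,T-\ell].
\]
\end{theorem}

The second estimate covers times $T+O(1)$. Let $\theta_k=\prod_{j<k}(1-1/H_j)$. For fixed $\delta$, let $\K_i(t)$ be the set of steps $k<k_\delta$ of color $i$ with $t_k\le T+t$, and put
\[
u_i^N(t)=\frac1{a_i}\sum_{k\in\K_i(t)}\frac1{\theta_k},\qquad\theta^N(t)=\theta_{A(T+t)\wedge k_\delta}.
\]
At time $t$, let $N_i(t)$ be the number of vertices of color $i$ and $Z_i(t)$ the number of active half-edges of color $i$. Let $\nu^*(t)=\sum_{v\text{ uncolored}}d_v(d_v-1)/(M-2A(t))$.

\begin{theorem}\label{thm:window}
Suppose $a_i/M\to c_i$, and fix $\delta\in(0,1)$ and $t<t'$. Then $\theta_{k_\delta}\to\delta$, and $\theta^N=1-\sum_i(a_i/M)u_i^N+o(1)$ uniformly. On $\Sv$ we have $u_i^N(t)=O_p(1)$ and
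\begin{equation}\label{eq:w0}
u_i^N(t')-u_i^N(t)\le\frac\nu\delta\,u_i^N(t')\sup_s\big(F_i(t'-s)-F_i(t-s)\big)+o_p(1).
\end{equation}
On $\Sv\cap\{A(T+t)<k_\delta\}$, with $s$ ranging over $(-\infty,t]$,
\begin{align}
u_i^N(t)&=\int F_i(t-s)g'(\theta^N(s))\,du_i^N(s)+o_p(1),\label{eq:w1}\\
V_i(T+t)&=\int\theta^N(s)g'(\theta^N(s))\int_{\xi>t-s}e^{-z_i(s+\xi)}F_i(d\xi)\,du_i^N(s)+o_p(1),\label{eq:w2}\\
Z_i(T+t)/a_i&\le\int(1-F_i(t-s))g'(\theta^N(s))\,du_i^N(s)+o_p(1),\label{eq:w3}\\
N_i(T+t)/a_i&=\int g(\theta^N(s))\,du_i^N(s)+o_p(1),\qquad\nu^*(T+t)=g'(\theta^N(t))+o_p(1).\label{eq:w4}
\end{align}
\end{theorem}

Both estimates are proved in Section \ref{sec:estimates}.

\section{Deducing the main theorems}

We begin with the deterministic system. Write $G=g'(\theta)$, a positive nonincreasing function, and $\Gamma_i(t)=\int_{-\infty}^tG\,du_i$. Then \eqref{eq:sys} reads $u_i(t)=\int\Gamma_i(t-\xi)F_i(d\xi)$. Since $\sum_ic_i\Gamma_i=1-g(\theta)$, we have
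\begin{equation}\label{eq:ident}
\Gamma_i(t)-u_i(t)=\int_{-\infty}^t(1-F_i(t-s))\,d\Gamma_i(s),\qquad\sum_ic_i(\Gamma_i-u_i)=\theta-g(\theta).
\end{equation}

\begin{lemma}\label{lem:profile}
Let $u$ be a profile on $(-\infty,\zeta)$.
\begin{itemize}
\item[i)] Any profile $\tilde u$ with the same data agrees with $u$ where both are defined.
\item[ii)] We have $\theta>q$, and $\theta(\zeta-)>q$ if $\zeta<\infty$.
\item[iii)] If $\zeta=\infty$, then $u_b$ and $u_r$ are bounded, and $\theta(t)\to q$ and $\Gamma_i(t)-u_i(t)\to0$ as $t\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $h>0$ with $F_b(h),F_r(h)<1$.

i) Let $\Delta(t)=\max_i\sup_{s\le t}|u_i(s)-\tilde u_i(s)|/u_i(s)$. This is continuous and nondecreasing, and $\Delta(-\infty)=0$ by \eqref{eq:entr}. We have $|G-\tilde G|\le p\Delta$, where $p=(1-\theta)g''(\theta\vee\tilde\theta)$. Integration by parts gives
\[
\Big|\int_{-\infty}^tG\,d(u_i-\tilde u_i)\Big|\le\Delta(t)\Big(G(t)u_i(t)+\int_{-\infty}^tu_i\,d(-G)\Big)=\Delta(t)\Gamma_i(t).
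\]
Therefore
\begin{equation}\label{eq:Gamma}
|\Gamma_i(t)-\tilde\Gamma_i(t)|\le\Delta(t)\Big(\Gamma_i(t)+\int_{-\infty}^tp\,d\tilde u_i\Big).
\end{equation}

Choose an integer $n_0$ so negative that on $(-\infty,n_0h]$ the functions $u_i,\tilde u_i$ are comparable to $e^{z_i}$, and $1-\theta,1-\tilde\theta$ are comparable to $e^z$ and less than $1/2$. On this half-line
\[
p\le C\,\E\big[\eta^2e^z\exp(-c\eta e^z)\big]\le C\,\E[\eta\chi(\eta e^z)].
\]
Let $p_n$ be the supremum of $p$ on $((n-1)h,nh]$. By \eqref{eq:geo}, $\sum_{n\le n_0}p_n\le C\nu$. Hence the numbers
\[
\eps_n:=\max_i\frac1{u_i((n-1)h)}\int_{-\infty}^{nh}p\,d\tilde u_i\le C\sum_{l\le n}p_le^{-\lambda h(n-l)}
\]
are summable over $n\le n_0$.

For $t\le n_0h$ we have $\Gamma_i(t-\xi)\ge ce^{-\Lambda\xi}u_i(t)$. So the probability measure $\Gamma_i(t-\xi)F_i(d\xi)/u_i(t)$ gives mass at least some $c_*>0$ to $\{\xi>h\}$. Put $\Delta_n=\Delta(nh)$. Integrating \eqref{eq:Gamma} at $t-\xi$ against $F_i(d\xi)$, for $t\in((n-1)h,nh]$, yields
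\[
\Delta_n\le(1-c_*)\Delta_n+c_*\Delta_{n-1}+\eps_n\Delta_n,\qquad\text{that is,}\qquad(1-\eps_n/c_*)\Delta_n\le\Delta_{n-1}.
\]
As $\sum\eps_n<\infty$ and $\Delta(-\infty)=0$, iteration shows that $\Delta_n=0$ for all sufficiently negative $n$.

Finally, if $\Delta(t_0)=0$, then \eqref{eq:Gamma} gives $\Delta(t)\le C\max_iF_i(t-t_0)\Delta(t)$ for $t$ slightly above $t_0$. Since $F_i(0+)=0$, the function $\Delta$ vanishes there too. Thus it vanishes everywhere.

ii) Otherwise there is a finite $t_0\le\zeta$ with $\theta>q$ before $t_0$ and $\theta(t_0-)=q$. For $t\in(t_0-h,t_0)$, \eqref{eq:ident} gives
\[
\theta(t)-g(\theta(t))\ge\min_i(1-F_i(h))\,\big(g(\theta(t_0-h))-g(\theta(t))\big).
\]
As $t\uparrow t_0$ the left side tends to $0$ and the right side to a positive number, a contradiction.

iii) The measures $c_i\,d\Gamma_i$ are finite. By \eqref{eq:ident} and dominated convergence $\theta-g(\theta)\to0$, so $\theta\to q$. Since $\nu>1$ we have $g'(q)<1$, and hence $G(t_0)<1$ for some $t_0$. For $t\ge t_0$ we have $u_i(t)\le\Gamma_i(t)\le\Gamma_i(t_0)+G(t_0)u_i(t)$. So $u_i$ and $\Gamma_i$ are bounded, even if $c_i=0$. Dominated convergence in \eqref{eq:ident} now gives $\Gamma_i-u_i\to0$.
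\end{proof}

The next lemma derives the condition \eqref{eq:entr} from the information in Theorem \ref{thm:growth}.

\begin{lemma}\label{lem:entr}
Let $u_b,u_r\ge0$ be continuous and nondecreasing. Suppose that near $-\infty$ they satisfy \eqref{eq:sys} and $u_i=O(e^{z_i})$. Suppose also that, as $t\to-\infty$ through the rationals,
\[
\bar V_i(t):=\int_{-\infty}^t\theta(s)G(s)\int_{\xi>t-s}e^{-z_i(s+\xi)}F_i(d\xi)\,du_i(s)\to\frac{w_i}\nu .
\]
Then \eqref{eq:entr} holds.
\end{lemma}

\begin{proof}
Take rationals $s_n\to-\infty$ and let $f_n(s)=u_i(s_n+s)e^{-z_i(s_n)}$. By Helly's theorem a subsequence converges pointwise to a nondecreasing $f$ with $f(s)\le Ce^{\alpha_is}$. We have $Gu_i\le\Gamma_i\le\nu u_i$ and $G(-\infty)=\nu$, so dominated convergence gives $f(s)=\nu\int f(s-\xi)F_i(d\xi)$. Thus the bounded function $e^{-\alpha_is}f(s)$ is invariant under convolution with the non-lattice probability measure $\nu e^{-\alpha_i\xi}F_i(d\xi)$. The Choquet--Deny theorem \cite{CD} says that bounded continuous functions with this property are constant. By mollifying, and then using the monotonicity of $f$, we get $f(s)=\kappa e^{\alpha_is}$ for some $\kappa\ge0$.

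The measures $df_n$ on $(-\infty,0]$ converge weakly to $df$. Also $e^{z_i(s_n)-z_i(s_n+s)}\to e^{-\alpha_is}$ uniformly in $s\ge0$. Hence
\[
\bar V_i(s_n)\to\nu\int_{-\infty}^0\int_{\xi>-s}e^{-\alpha_i(s+\xi)}F_i(d\xi)\,\kappa\alpha_ie^{\alpha_is}\,ds=\frac{\kappa}{\nu\kappa_i}.
\]
So $\kappa=\kappa_iw_i$ for every subsequential limit, and \eqref{eq:entr} follows by continuity of $u_i$.
\end{proof}

We also need to know that little happens once the uncolored part of the graph is subcritical.

\begin{lemma}\label{lem:tail}
Fix $p\in(0,1)$. Given the history up to a time $t$, on the event that $\nu^*(t)\le p$ and $H:=M-2A(t)\ge\sqrt M$, the expected number of vertices that get color $i$ after time $t$ is at most $C(p)Z_i(t)+o(1)$.
\end{lemma}

\begin{proof}
Each such vertex is joined to an active half-edge of color $i$ by a path of distinct vertices that are uncolored at time $t$. The remaining $H$ half-edges are matched uniformly. There are at most $Z_i(t)(pH)^{n-1}H$ ways to choose the half-edges of such a path with $n$ vertices. For $n\le n_1=\lfloor(1-\sqrt p)H/2\rfloor$, each choice is present with probability $\prod_{j=1}^n(H-2j+1)^{-1}\le(\sqrt pH)^{-n}$. So the expected number of paths with $n\le n_1$ vertices is at most $Z_i(t)p^{n/2-1}$, which is summable in $n$. A longer path begins with a path of $n_1$ vertices. Longer paths therefore contribute at most $NMp^{n_1/2-1}=o(1)$.
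\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The statements about $\{W_i=0\}$ and about simple graphs follow from Lemma \ref{lem:couple} and the first statement. For the first statement, condition on $\Sv$. It suffices to find, within any subsequence, a further subsequence along which the convergence holds.

Consider $W$ together with all the random variables, including the error terms, that appear in Theorem \ref{thm:window} for rational $\delta,t,t'$. This countable family takes values in a compact product of copies of $[-\infty,\infty]$, so it converges in law along a subsequence. By Skorokhod's theorem we may work with copies that converge almost surely, and we extend each copy to a copy of the whole exploration.

Fix $\delta$. The limits of $u_i^N(t)$ are finite. By \eqref{eq:w0} and the uniform continuity of $F_i$, they extend to a continuous nondecreasing function $u_i^\delta$ on $\mathbb R$. Let $N\to\infty$ and then $\eps\to0$ in Theorem \ref{thm:growth}. This shows that, almost surely, as $t\to-\infty$ through the rationals,
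\[
u_i^\delta(t)=O(e^{z_i(t)})\qquad\text{and}\qquad\lim_NV_i(T+t)\to W_i/\nu .
\]
By monotonicity, $u_i^N\to u_i^\delta$ and $\theta^N\to\theta^\delta:=1-\sum_ic_iu_i^\delta$ uniformly on every half-line $(-\infty,t]$. Let $\zeta_\delta=\inf\{t:\theta^\delta(t)=\delta\}$. For rational $t<\zeta_\delta$ we have $A(T+t)<k_\delta$ for large $N$. The integrands in \eqref{eq:w1}--\eqref{eq:w4} converge uniformly to bounded continuous functions, so these relations pass to the limit. By \eqref{eq:w1}, \eqref{eq:w2} and Lemma \ref{lem:entr}, $u^\delta$ is a profile with data $W$ on $(-\infty,\zeta_\delta)$.

By Lemma \ref{lem:profile} i) these profiles combine into one profile $u$ on $(-\infty,\zeta)$, where $\zeta=\sup_\delta\zeta_\delta$. If $\zeta$ were finite, we would have $\theta(\zeta-)=0$, contrary to Lemma \ref{lem:profile} ii). So $\zeta=\infty$. The profile is a Borel function of its data, because it is unique and the set of pairs (data, profile) is Borel. By \eqref{eq:w4}, for rational $t$,
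\begin{equation}\label{eq:Nt}
N_i(T+t)/a_i\to\int_{-\infty}^tg(\theta)\,du_i .
\end{equation}

Fix $p\in(g'(q),1)$ and $\eps>0$. Let $E_t$ be the event that at time $T+t$ we have $\nu^*\le p$, $M-2A\ge\sqrt M$ and $Z_i\le\eps^2a_i$. By \eqref{eq:w3}, \eqref{eq:w4} and Lemma \ref{lem:profile} iii), $\liminf_N\pr(E_t\mid\Sv)\to1$ as $t\to\infty$. Apply Lemma \ref{lem:tail} and Markov's inequality under the unconditioned law. They show that the probability that $E_t$ holds and color $i$ gains more than $\eps a_i$ vertices after time $T+t$ is at most $C\eps+o(1)$.

Together with \eqref{eq:Nt}, this shows that $(W,\Bf/a_b,\Rf/a_r)$ converges in law, given $\Sv$, to $(W,\Phi_b(W),\Phi_r(W))$. The law of $W$ does not depend on $N$. Approximating $\Phi_i$ in probability by continuous functions therefore gives convergence in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loser}]
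For $0\le t\le T$ we have
\begin{equation}\label{eq:deficit}
0\le\alpha_{i,N}-y_i'(t)\le C\big(\nu_N-m_N(\lambda\min(t,T-t))\big).
\end{equation}
By \eqref{eq:omega}, $y_i(T)=\log x_i+\alpha_iT+o(\log N)$. So $a_r/x_r=N^{o(1)}(a_b/x_b)^\gamma$. Since $a_b\vee a_r=M$, the formula for $a_r$ follows.

i) Here $(c_b,c_r)=(1,0)$. Suppose that $u$ is a profile with data $w$, and let $s\in\mathbb R$ and $p>0$. Then $(u_b(\cdot+s),pu_r(\cdot+s))$ is a profile with data $(e^{\alpha_bs}w_b,pe^{\alpha_rs}w_r)$, and its value of $\Phi_r$ is $p\Phi_r(w)$. Some profile on $\mathbb R$ exists by Theorem \ref{thm:main}. So one exists for all data, and $\Phi_r(w)=\sigma w_rw_b^{-\gamma}$ with $\sigma=\Phi_r(1,1)$. Also $\Phi_b=\int_q^1g(s)\,ds=(1-\E q^D)/\E D$.

ii) Suppose that $x_b\ge x_r$. Until $y_b$ reaches $\frac12\log M$, both $y_b$ and $y_r$ solve the autonomous equation $f'=\alpha_b(m_N(f))$. So $y_r$ lags behind $y_b$ by the time $\int_{\log x_r}^{\log x_b}ds/\alpha_b(m_N(s))$, which converges to some $s_0$. At the end of this period $y_b-y_r=\alpha_bs_0+o(1)$. After a further bounded time, in which both slopes are $\alpha_b+o(1)$, both functions exceed $\log M-y$. From then on their slopes are equal. Thus $a_b/a_r\to e^{\alpha_bs_0}$.

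In this case $z_b=z_r$. If $u$ is a profile with data $w$, then so is the pair $w_i(c_bu_b+c_ru_r)/(c_bw_b+c_rw_r)$, $i\in\{b,r\}$. By uniqueness $\Phi_b(w)/\Phi_r(w)=w_b/w_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Pass to a subsequence along which $c_b,c_r$ exist. By \eqref{eq:L},
\[
\int_\ell^\infty(\nu_N-m_N(s))\,ds\le\E[\eta_N(\log\eta_N-\ell)_+]\to0\qquad(\ell\to\infty),
\]
uniformly in $N$. It follows from \eqref{eq:deficit} that $\int_0^T(\alpha_{i,N}-y_i')\to\pi_i+\pi_i'<\infty$. Here $\pi_i'=\int_{-\infty}^0(\alpha_i-z_i')$, while $\pi_i=\int_0^\infty(\alpha_i-\bar y_i')$ for a small color and $\pi_i=0$ for a large one. Hence $\widetilde W_i=e^{-\pi_i}W_i$, and $z_i(t)=\alpha_it+\pi_i'+o(1)$ as $t\to-\infty$. With $\tilde a_i=x_ie^{\alpha_{i,N}T}$ we have
\begin{equation}\label{eq:atilde}
\tilde a_i\sim e^{\pi_i+\pi_i'}a_i,\qquad Q_N/M=(\tilde a_r/M)(\tilde a_b/M)^{-\gamma_N}.
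\end{equation}

i) If $Q_N/M\to0$, then \eqref{eq:atilde} gives $(c_b,c_r)=(1,0)$ and $a_r/Q_N\to e^{\gamma(\pi_b+\pi_b')-\pi_r-\pi_r'}$. Theorem \ref{thm:loser} gives the claim with $\tilde\sigma=\sigma e^{\gamma\pi_b'-\pi_r'}$. This is the value of $\Phi_r$ for the profile with $u_i(t)\sim\kappa_ie^{\alpha_it}$ at $-\infty$. Interchanging the colors replaces $Q_N/M$ by $(Q_N/M)^{-1/\gamma_N}$, which settles the case $Q_N/M\to\infty$.

For exponential laws $\kappa_i=1/(\nu-1)$. Put $f_i=\Gamma_i-u_i$, so that $f_i(t)\sim e^{\alpha_it}$ at $-\infty$. By \eqref{eq:ident}, $u_b'=\beta f_b$ and $u_r'=\rho f_r$. Also $f_i'=(G-1)u_i'$. Hence $f_rf_b^{-\gamma}$ is constant, and the constant is $1$. Since $f_b=\theta-g(\theta)$, we get $du_r=\gamma(\theta-g(\theta))^{\gamma-1}du_b$. As $u_b=1-\theta$, this gives \eqref{eq:sigma}.

ii) By \eqref{eq:atilde} both $c_i$ are positive, so the limits along our subsequence are positive. It remains to show that they do not depend on the subsequence. At $-\infty$ we have $c_iu_i(t)\sim\kappa_i\widetilde W_ip_ie^{\alpha_it}$, where $p_i=\lim\tilde a_i/M$ and $p_rp_b^{-\gamma}=p$. So the pairs $(c_bu_b,c_ru_r)$ from two subsequences have the same asymptotics after a time shift of the second pair. Dividing both pairs by the constants $c_i$ of the first subsequence gives two profiles with the same data. By Lemma \ref{lem:profile} they coincide. Thus $c_i\Phi_i(W)=\int g(\theta)\,d(c_iu_i)$ is the same for both subsequences.
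\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By Theorem \ref{thm:loser}, $a_b=M$ for large $N$, and it suffices to show that $a_r=o(M^\gamma)$. Here $y_b'=\beta(\mu_b-1)$ and $y_r'=\rho(\mu_r-1)$, so
\[
\log(M^\gamma/a_r)=O(1)+\rho\int_0^T(\mu_b-\mu_r)\,dt .
\]
Choose $\alpha_r<p<p'<\alpha_b$. Choose $t_0>0$ such that for $t\ge t_0$ we have $\bar y_r(t)\le pt$, $\bar y_b(t)\ge p't$ and $m(pt)=\E[\eta\wedge e^{pt}]$. For large $N$ we have $y_b(t_0)>y_r(t_0)$. This inequality persists, because $y_b=y_r$ implies $y_b'>y_r'$. So $\mu_b\ge\mu_r$ after time $t_0$, and Fatou's lemma gives
\[
\liminf_N\int_{t_0}^T(\mu_b-\mu_r)\,dt\ge\int_{t_0}^\infty\big(m(p't)-m(pt)\big)\,dt\ge\frac12\,\E\Big[\eta\int_{t_0}^\infty\one\{2e^{pt}\le\eta\le e^{p't}\}\,dt\Big].
\]
For large $\eta$ the inner integral is $(1/p-1/p')\log\eta-O(1)$. Since $\E\eta\log\eta=\infty$, the right side is infinite.
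\end{proof}

\section{Proof of the main estimates}\label{sec:estimates}

Theorem \ref{thm:growth} rests on an observable that is almost a martingale. Let
\[
U_i(t)=\sum e^{-y_i(\tau_h)},
\]
where the sum is over the half-edges of color $i$ that have been activated, but have not initiated a step, by time $t$. Killed half-edges stay in this sum forever. So $U_i$ changes only at steps of color $i$, and $U_i-V_i$ is nonnegative and at most the total weight of the killed half-edges. We first show that bounds on $U_i$ and $V_i$ control the number of steps. Then we show that bounds on the number of steps keep $U_i$ nearly constant.

\begin{lemma}\label{lem:count}
There are $\eps_0,C_0>0$, and for each $\eps>0$ a constant $K_0$, such that for large $N$ the following holds with probability at least $1-\eps$. For both colors and all $t$ with $A(t)\le\eps_0M$,
\begin{equation}\label{eq:count}
A_i(t)\le\max\{K_0,\,C_0U_i(t)e^{y_i(t)}\},\qquad V_i(t)e^{y_i(t)}\le x_i+K_0A(t).
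\end{equation}
\end{lemma}

\begin{proof}
Choose $d_0,s_0$ and $c>0$ with $F_i(s_0)\E[\eta;\eta<d_0]>1+3c$ for both colors. Call a half-edge \emph{quick} if it is activated in a step, its vertex has degree at most $d_0$, and $\xi_h\le s_0$. During the first $\eps_0M$ steps at most $2\eps_0M$ vertices are colored. If $\eps_0\le1/8$ is small enough, the number of quick half-edges produced by such a step therefore has conditional mean at least $1+2c$. This number is at most $d_0$.

Apply Azuma's inequality to the successive steps of color $i$ and sum over $j\ge K_0$. For large $K_0$ we find, with probability at least $1-\eps/4$, that for all $j\ge K_0$ the first $j$ steps of color $i$ produce at least $(1+c)j$ quick half-edges, provided they are among the first $\eps_0M$ steps. If $A_i(t)=j\ge K_0$, then at least $cj$ of these half-edges have not initiated a step, and their ring times are at most $t+s_0$. Hence $U_i(t)\ge cje^{-\Lambda s_0-y_i(t)}$, which is the first bound.

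For the second bound, $V_i(t)e^{y_i(t)}\le x_i+\sum_{k<A(t)}X_k$. By \eqref{eq:dom}, the $X_k$ with $k\le\eps_0M$ are dominated by i.i.d.\ variables of mean at most $2\nu_N$. By the maximal inequality for averages of i.i.d.\ variables, their running averages ever exceed $K_0$ with probability at most $2\nu_N/K_0$.
\end{proof}

Given $K\ge1$ and a positive integer $\ell$, define
\[
T^*=(T-\ell)\wedge\inf\big\{t:\ A_i(t)>Ke^{y_i(t)}\text{ for some }i,\ \text{ or }\ t\ge\ell\text{ and }A(t)<e^{y(t)}/K\big\}.
\]

\begin{lemma}\label{lem:osc}
Fix $K$ and $\eps>0$.
\begin{itemize}
\item[a)] For both colors, $\displaystyle\lim_{\ell\to\infty}\limsup_{N\to\infty}\pr\big(|U_i(t)-U_i(\ell)|>\eps\text{ for some }\ell\le t\le T^*\big)=0$.
\item[b)] For a large color and fixed $\ell$, $\displaystyle\lim_{N\to\infty}\pr\big(|U_i(t)-1/\nu|>\eps\text{ for some }t\le\ell\wedge T^*\big)=0$.
\end{itemize}
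\end{lemma}

\begin{proof}
In case b) the law of large numbers gives $U_i(0)\to\int e^{-\alpha_i\xi}F_i(d\xi)=1/\nu$ in probability. So in both cases it suffices to bound the increments of $U_i$. Constants below may depend on $K$ but not on $\ell$.

Put $Y_1=e^{y_i}$ and $Y_2=Me^{-y}$. Let $n$ range over the integers in $[\ell,T-\ell)$ in case a), and in $[0,\ell)$ in case b). Let $\upsilon$ be the largest value of $1/Y_1(n)$ and $1/Y_2(n)$ in this range. Then $\upsilon\le e^{-\lambda\ell}$ in case a), and $\upsilon\to0$ in case b), so we may assume that $\upsilon$ is small. Let $\mathcal I_n$ be the set of steps of color $i$ with $n<t_k\le(n+1)\wedge T^*$. The event $\{k\in\mathcal I_n\}$ belongs to $\F_k$. By the definition of $T^*$,
\begin{equation}\label{eq:block}
\sum_{k\in\mathcal I_n}\frac1{Y_1(t_k)}\le C,\qquad k+1\le\frac{CM}{Y_2(n)}\le\frac M4\quad\text{for }k\in\mathcal I_n.
\end{equation}
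Let $I_v(k)$ be the indicator that $v$ is uncolored before step $k$, and let TV denote total variation. We use three error terms:
\begin{align*}
e_1(n)&=\frac1{Y_2(n)}+\frac1M\sum_vd_v^2\Big[\chi\Big(\frac{d_v}{Y_1(n)}\Big)+\chi\Big(\frac{d_v}{Y_2(n)}\Big)\Big],\\
e_2(n)&=\frac1M\sum_vd_v^2\max_{k\in\mathcal I_n}\big|I_v(k)-\one\{d_v\le Y_2(t_k)\}\big|,\\
e_3(n)&=\sum_{j\ge0}e^{-\lambda j}\,\mathrm{TV}(\mu_i;[n+j,n+j+1]).
\end{align*}
An empty maximum is $0$. Only $e_2$ is random.

\emph{One step.} Let $k\in\mathcal I_n$ and $t=t_k$, and evaluate $Y_1,Y_2$ at $t$. The step changes $U_i$ by $(\Xi_k-1)/Y_1$, where $\Xi_k\le X_k$ is the sum of $e^{y_i(t)-y_i(\tau_h)}$ over the half-edges it activates. Let $\hat\Xi_k=0$ if the step colors a vertex of degree above $Y_1$, and $\hat\Xi_k=\Xi_k$ otherwise. Then
\begin{equation}\label{eq:second}
\pr(\hat\Xi_k\ne\Xi_k\mid\F_k)+\frac{\E[\hat\Xi_k^2\mid\F_k]}{Y_1^2}\le\frac2M\sum_{d_v>Y_1}d_v+\frac2{MY_1^2}\sum_{d_v\le Y_1}d_v^3\le\frac{Ce_1(n)}{Y_1}.
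\end{equation}
Further, $\E[\hat\Xi_k\mid\F_k]=\hat m_kf(t)$, where
\[
\hat m_k=\frac1{H_k}\sum_{d_v\le Y_1}I_v(k)d_v(d_v-1),\qquad f(t)=\int e^{y_i(t)-y_i(t+\xi)}F_i(d\xi)\le1.
\]
As $\upsilon$ is small, $\mu_i(t)=M^{-1}\sum_vd_v\min(d_v-1,Y_1,Y_2)$. For every $d\ge1$,
\[
\big|\min(d-1,Y_1,Y_2)-(d-1)\one\{d\le Y_1\wedge Y_2\}\big|\le d\big(\chi(d/Y_1)+\chi(d/Y_2)\big).
\]
Replacing $H_k$ by $M$ changes $\hat m_k$ by at most $C/Y_2(n)$. So $|\hat m_k-\mu_i(t)|\le C(e_1(n)+e_2(n))$. By \eqref{eq:y} we have $\mu_i(t)\int e^{-y_i'(t)\xi}F_i(d\xi)=1$, and therefore
\begin{align*}
|\mu_i(t)f(t)-1|&\le C\int e^{-\lambda\xi}\int_0^\xi|y_i'(t+s)-y_i'(t)|\,ds\,F_i(d\xi)\\
&\le C\int_0^\infty e^{-\lambda s}|\mu_i(t+s)-\mu_i(t)|\,ds\le Ce_3(n).
\end{align*}
Together these bounds give
\begin{equation}\label{eq:first}
\big|\E[\hat\Xi_k\mid\F_k]-1\big|\le C\big(e_1(n)+e_2(n)+e_3(n)\big).
\end{equation}

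\emph{Summing over steps.} Let $\mathcal E=\E\sum_n(e_1(n)+e_2(n)+e_3(n))$. By \eqref{eq:block} and \eqref{eq:second}, the probability that some $\hat\Xi_k$ differs from $\Xi_k$ is at most $C\mathcal E$. The martingale part of $\sum_k(\hat\Xi_k-1)/Y_1(t_k)$ has variance at most $C\mathcal E$. By \eqref{eq:block} and \eqref{eq:first}, its compensator has expected total variation at most $C\mathcal E$. By the inequalities of Doob and Markov, it remains to show that $\mathcal E\to0$ in the stated limits.

\emph{The term $e_1$.} By \eqref{eq:geo}, $\sum_ne_1(n)\le C(\upsilon+\omega(\upsilon))$.

\emph{The term $e_2$.} First let $v\notin\mathcal B_0\cup\mathcal R_0$. We bound the probability that its maximum in $e_2(n)$ equals $1$.
\begin{itemize}
\item If $d_v\le Y_2(n+1)$, then $v$ must be colored within $CM/Y_2(n)$ steps. This has probability at most $Cd_v/Y_2(n)$.
\item If $Y_2(n+1)<d_v\le Y_2(n)$, we use $1\le e^\Lambda\chi(d_v/Y_2(n))$.
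\item If $d_v>Y_2(n)$, then $v$ must be uncolored before some step $k\in\mathcal I_n$. In case a) we have $\ell\le n<T^*$, so $k\ge A(n)\ge M/(KY_2(n))$. Each step colors an uncolored $v$ with probability at least $d_v/M$. The probability is thus at most $\exp(-d_v/(KY_2(n)))\le KY_2(n)/d_v$.
\end{itemize}
Each of these bounds is at most $C\chi(d_v/Y_2(n))$, so together they contribute at most $C\sum_ne_1(n)$. In case b) the vertices with $d_v>Y_2(n)$ contribute at most $\ell\,\omega(\upsilon)$, which tends to $0$.

An initial vertex contributes to $e_2(n)$ only if $d_v\le Y_2(n)$. Write $\sum'$ for a sum over $\mathcal B_0\cup\mathcal R_0$. By the Cauchy--Schwarz inequality, the total contribution of these vertices is at most
\[
\frac1M{\sum}'d_v^2\sum_{n\ge0}\Big(\frac{Y_2(n)}{d_v}\Big)^{1/2}\le C\Big(\frac1M{\sum}'d_v^2\Big)^{1/2}\Big(e^{-y(0)}{\sum}'d_v\Big)^{1/2}.
\]
The last factor is at most $\sqrt2$. The factor before it tends to $0$ by uniform integrability, since there are $o(N)$ initial vertices.

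\emph{The term $e_3$.} The argument of $m_N$ in \eqref{eq:y} is the minimum of an increasing and a decreasing function. So $\mu_i$ is unimodal, and it is at most $\nu_N$. If $n$ ranges over $[s_0,s_1)$, then for any $s\ge s_1$,
\[
\sum_ne_3(n)\le C\,\mathrm{TV}(\mu_i;[s_0,s])+Ce^{-\lambda(s-s_1)}\le C\big(2\nu_N-\mu_i(s_0)-\mu_i(s)\big)+Ce^{-\lambda(s-s_1)}.
\]
In case a) take $s=T-\ell/2$. By \eqref{eq:omega} the bound is at most $C\omega(e^{-\lambda\ell/2})+Ce^{-\lambda\ell/2}$. In case b) take $s=T/2$, and the bound tends to $0$ as $N\to\infty$.
\end{proof}

The same estimates apply to the branching process of a small color. Let $\bar U_i(t)$ be the sum of $e^{-\bar y_i(\tau_h)}$ over the individuals alive at time $t$.

\begin{lemma}\label{lem:W}
Almost surely $\bar U_i$ is bounded and converges, and its limit $W_i/\nu$ is positive exactly when the process survives.
\end{lemma}

\begin{proof}
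We drop the index $i$ and allow any number $x$ of ancestors. The branching process does not explode, since $\nu<\infty$. It is an exploration with one color in which the $X_k$ are independent copies of $\eta$. In the two preceding proofs, replace $M^{-1}\sum_vd_v\varphi(d_v)$ by $\E\varphi(\eta+1)$, replace $y_i$ by $\bar y$, and put $Y_2=\infty$ and $I_v=1$. Then $e_2=0$. The lower bound on $A$ in the definition of $T^*$ was used only for $e_2$, so we take $T^*=\inf\{t:A(t)>Ke^{\bar y(t)}\}$. The proofs give two facts, uniformly in $x$:
\begin{itemize}
\item[(1)] With probability at least $1-\eps$, $A(t)\le\max\{K_0,C_0\bar U(t)e^{\bar y(t)}\}$ for all $t$.
\item[(2)] For fixed $K$ and integers $n\ge0$, $\sup_{n\le t\le T^*}|\bar U(t)-\bar U(n)|\to0$ in probability as $\bar y(n)\to\infty$.
\end{itemize}

Take $K>K_0+2C_0$ and $n=0$, and let $x\to\infty$. Then $\bar U(0)\to1/\nu$ in probability. For large $x$, with probability at least $1-2\eps$, (1) holds and $\bar U$ stays in $[1/(2\nu),2]$ up to time $T^*$. This forces $T^*=\infty$.

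The functions $\bar y$ for different $x$ are time translates of each other, so their differences are bounded. The process with $x$ ancestors is a union of $x$ independent processes with one ancestor. Since $\eps$ is arbitrary, it follows that $\sup_tA(t)e^{-\bar y(t)}<\infty$ almost surely, first for $x=1$ and then for every $x$. Thus $\pr(T^*<\infty)\to0$ as $K\to\infty$, and (2) shows that $\bar U$ converges almost surely to a finite limit.

For large $x$ the limit is positive with positive probability, so the same holds for $x=1$. For $x=1$, the relation $\bar y(t+s)-\bar y(t)\to\alpha s$ gives $W=e^{-\alpha\xi}\sum_{j\le\eta}W^{(j)}$, where the $W^{(j)}$ are independent copies of $W$. So $\pr(W=0)$ is a fixed point of $g$ below $1$, and it equals the extinction probability $q$. Extinction implies $W=0$, so the two events agree almost surely. The case of general $x$ follows.
\end{proof}

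\begin{proof}[Proof of Theorem \ref{thm:growth}]
It suffices to obtain an exceptional probability of at most a fixed multiple of $\eps$. By Lemma \ref{lem:W} we can choose $K_1\ge3\nu$ such that, on $\Sv$ and outside an event of probability $\eps$, we have $W_i\ge3\nu/K_1$ for both colors and $\sup_t\bar U_i(t)\le K_1-1$ for the small colors. Take $K_0,C_0$ from Lemma \ref{lem:count}, and put
\[
K=K_0+C_0K_1+2K_0K_1,\qquad\eps'=\min\{\eps/(3\nu),1/(2K_1)\}.
\]
Take $\ell$ large and then $N$ large. Since $A(T^*)\le(2K+2)e^{-\lambda\ell}M\le\eps_0M$, we may assume that \eqref{eq:count} holds on $[0,T^*]$.

On $[0,\ell]$ use Lemmas \ref{lem:couple} and \ref{lem:W} for a small color, and Lemma \ref{lem:osc} b) for a large one. After time $\ell$ use Lemma \ref{lem:osc} a). Outside a further event of probability $\eps$ we obtain
\[
U_i\le K_1\text{ on }[0,T^*],\qquad|U_i-W_i/\nu|\le2\eps'\text{ on }[\ell,T^*].
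\]
As long as $U_i\le K_1$, the expected weight of color $i$ killed in one of these steps is at most $2K_1/M$. The sum of these bounds up to time $T^*$ is $O(e^{-\lambda\ell})$. So we may also assume that $U_i-V_i\le\eps'$ on $[0,T^*]$. Then
\[
|\nu V_i-W_i|\le\eps\quad\text{and}\quad V_i\ge1/K_1\qquad\text{on }[\ell,T^*].
\]

The first bound in \eqref{eq:count} gives $A_i<Ke^{y_i}$ on $[0,T^*]$. It remains to show that $T^*=T-\ell$. If not, right continuity forces $T^*\ge\ell$ and $A(T^*)\le e^{y(T^*)}/K$. Apply the second bound in \eqref{eq:count} at time $T^*$ to a color with $y_i(T^*)=y(T^*)$. It gives
\[
\frac1{K_1}\le e^{-\lambda\ell}+\frac{K_0}K\le e^{-\lambda\ell}+\frac1{2K_1},
\]
which is false for large $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:window}]
For fixed $d$, taking logarithms shows that, uniformly in $k\le k_\delta$,
\begin{equation}\label{eq:prod}
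\prod_{j<k}(1-d/H_j)=(1-2k/M)^{d/2}+o(1).
\end{equation}
In particular $\theta_k=\sqrt{1-2k/M}+o(1)$, and so $M^{-1}\sum_{j<k}1/\theta_j=1-\theta_k+o(1)$. This gives the claims about $\theta_{k_\delta}$ and $\theta^N$.

\emph{The uncolored vertices.} The number of uncolored vertices of degree $d$ before step $k$, divided by the product in \eqref{eq:prod}, is a martingale with bounded increments until step $k_\delta$ or the end of the exploration. By Doob's inequality this number is $N\pr(D=d)\theta_k^d+o_p(N)$, uniformly in $k$. Sum over $d$, using the uniform integrability of $D_N^2$. Uniformly in $k\le k_\delta$ we get
\begin{equation}\label{eq:env}
\frac1{H_k}\sum_vI_v(k)d_v=\frac{g(\theta_k)}{\theta_k}+o_p(1),\qquad\frac1{H_k}\sum_vI_v(k)d_v(d_v-1)=g'(\theta_k)+o_p(1).
\end{equation}
The left sides are the conditional probability that step $k$ colors a vertex, and $\E[X_k\mid\F_k]$. The claim about $\nu^*$ follows.

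\emph{Tightness.} By Theorem \ref{thm:growth}, on $\Sv$ and outside an event of probability $\eps$, the set $\K_i(-\ell)$ has at most $Ka_i$ elements. By \eqref{eq:dom} these steps activate $O_p(a_i)$ half-edges. Lemma \ref{lem:crude}, applied at time $T-\ell$, now shows that $|\K_i(t)|=O_p(a_i)$ on $\Sv$. Hence $u_i^N(t)=O_p(1)$ on $\Sv$.

\emph{A law of large numbers.} Let $\varphi_k$ be uniformly bounded, $\F_k$-measurable functions on $(0,\infty)$. We claim that on $\Sv$
\begin{equation}\label{eq:lln}
\sum_{k\in\K_i(t)}\ \sum_{h\text{ activated in step }k}\varphi_k(\xi_h)=\sum_{k\in\K_i(t)}g'(\theta_k)\int\varphi_k\,dF_i+o_p(a_i).
\end{equation}
By tightness we may stop after $K'a_i$ steps of color $i$, with $K'$ fixed. By \eqref{eq:dom}, the terms with $X_k>d_0$ and their conditional means have expected absolute sum at most $CK'a_i\E[\eta_N;\eta_N>d_0]$. The remaining terms, centered at their conditional means, form a martingale of variance at most $CK'd_0^2a_i=o(a_i^2)$. Let $N\to\infty$ and then $d_0\to\infty$, and use \eqref{eq:env} for the conditional means. This proves \eqref{eq:lln}.

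The same argument applies to the indicator that step $k$ colors a vertex, and gives the first part of \eqref{eq:w4}. Here and below the initial sets are negligible, since $x_i=o(a_i)$. We may also interchange $\theta_k$ and $\theta^N(t_k-T)=\theta_{k+1}$, since $g$ and $g'$ are uniformly continuous on $[0,1]$.

Each step in $(T+t,T+t']$ is initiated by a half-edge with ring time in that interval. So \eqref{eq:w0} follows from \eqref{eq:lln} at $t'$, with $\varphi_k(\xi)=\one\{T+t<t_k+\xi\le T+t'\}$. The choice $\varphi_k(\xi)=\one\{t_k+\xi>T+t\}$ gives \eqref{eq:w3}. Multiplying this choice by $a_ie^{-y_i(t_k+\xi)}$ gives \eqref{eq:w2}, because $a_ie^{-y_i(T+s)}\to e^{-z_i(s)}$ uniformly for $s\ge t$.

\emph{The equation \eqref{eq:w1}.} Let $J_k$ be the number of half-edges of color $i$ that are active before step $k$ and have ring time at most $T+t$. Let $X_k'$ be the number of half-edges of color $i$ activated in step $k$ with ring time at most $T+t$. Let $\iota_k$ be the indicator that step $k$ has color $i$. For the steps $k<k_\delta$ with $t_k\le T+t$ we have
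\[
J_{k+1}=J_k-\iota_k-\iota_k'+X_k',
\]
where $\iota_k'$ is the indicator that one of the $J_k-\iota_k$ remaining half-edges is killed. Thus $\E[\iota_k'\mid\F_k]=(J_k-\iota_k)/H_k$. Since $\theta_{k+1}=\theta_k(1-1/H_k)$, the process
\[
\frac{J_k}{\theta_k}+\sum_{j<k}\frac{\iota_j}{\theta_j}-\sum_{j<k}\frac{X_j'}{\theta_{j+1}}
\]
has increments $(\E[\iota_k'\mid\F_k]-\iota_k')/\theta_{k+1}$. It is therefore a martingale, and it starts from $J_0\le x_i=o(a_i)$. Its conditional variances sum to at most $C\max_kJ_k$, which is $O_p(a_i)$ on $\Sv$. Stopping when $J_k$ exceeds a large multiple of $a_i$ shows that its final value is $o_p(a_i)$ on $\Sv$. On $\{A(T+t)<k_\delta\}$ the final value of $J_k$ is $0$, and so
\[
a_iu_i^N(t)=\sum_{k\in\K_i(t)}\frac{X_k'}{\theta_{k+1}}+o_p(a_i).
\]
Applying \eqref{eq:lln} with $\varphi_k(\xi)=\one\{t_k+\xi\le T+t\}/\theta_{k+1}$ gives \eqref{eq:w1}.
\end{proof}

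\end{document}
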